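\documentclass[10pt]{article}
\usepackage[left=2.25cm,right=2.25cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\title{On the exponential storage of continuous attractors\\ in networks of grid and place cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Attractor networks that hold many spatial charts are limited by the crosstalk among them. With $N$ neurons, pairwise models store $O(N)$ charts. The two-layer network of grid and place cells of Barra, Centonze, Marra Solazzo and Tantari leads to $p$-body models that store $O(N^{p-1})$ charts, under the replica-symmetric ansatz.

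We keep the architecture, the Hebbian couplings and the random charts of that network, and give the place cells a firing threshold. We prove, with no ansatz, that $N$ grid cells then sustain $K=e^{cN}$ continuous attractors for exponentially long times, for every $c$ below an explicit value $\cC(\beta)$. This value is the mutual information between the field centre of a grid cell and its activity, and it tends to $\ln2$ at low noise. It is optimal: above it, no readout can identify the chart from a bump. The trade-off between load and quality of the cue is optimal too, and the spatial resolution is that of a network with a single chart. When the charts are random permutations of a fixed tessellation, all of them are retrieved simultaneously up to the same exponent, for a general class of manifolds and kernels. At low noise this is almost twice the exponent $\frac12\ln 2$ at which noiseless bumps, or random binary patterns, start to coincide.
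\end{abstract}

\section{Introduction}

The same population of spatially tuned neurons can represent many environments, by rearranging its fields from one to the next. Multi-chart attractor networks model this ability \cite{SM,BT,MR}. Each chart assigns to every neuron a point of a manifold, and a bump of activity, free to sit anywhere on that manifold, encodes a position. With pairwise Hebbian couplings, the number $K$ of charts grows only linearly with the number $N$ of neurons. This is also the regime of the recent replica-symmetric analyses of the Battaglia--Treves model and of its extension to general kernels \cite{CTAB,HFN}. Optimizing the pairwise couplings does not remove the limit, and more resolution is then paid for with fewer charts \cite{BM}.

Barra, Centonze, Marra Solazzo and Tantari \cite{BCST} went beyond the linear law with a network of $N$ grid cells and $K$ place cells, one for each chart. Every place cell is coupled to pairs of grid cells and responds linearly. Integrating the place cells out gives four-body interactions. For the associated $p$-body models they computed the replica-symmetric free energy and found retrieval at $K\propto N^{p-1}$. To our knowledge, this is the largest storage so far obtained for independent charts.

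For isolated patterns, exponential laws are known. Demircigil et al.\ \cite{Dem} proved that an exponential interaction stores all of $e^{cN}$ random binary patterns when $c<\frac12\ln2$. Lucibello and M\'ezard \cite{LM} treated real patterns and distinguished the retrieval of a typical pattern from that of all patterns. Further binary models are studied in \cite{AABS,ABLL}, and two-layer realizations with one hidden unit per memory in \cite{KH}. Much earlier, Chou \cite{Chou} showed that Kanerva's memory, which uses threshold units, reaches the sphere-packing rate. Exponentially many \emph{structured} states, such as codewords, combinations of shared components, or positions in a modular grid code, can be held by far fewer units \cite{CF,KKL,SF,VH}. None of these works stores exponentially many independent manifolds. For manifolds, one has to control a whole family of bumps per chart and their motion along the chart, and the bumps are noisy objects.

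Here we solve this problem in the network of \cite{BCST}. The only change is in the response of the place cells, which we take to be Boolean, with a threshold. Other responses are allowed for in \cite{BCST} but not analysed; for the effect of the hidden prior in Boltzmann machines see \cite{BGST}. We obtain three results.
\begin{enumerate}
\item For the random charts of \cite{BCST}, the storage rises from a power of $N$ to $e^{cN}$, for every $c<\cC(\beta)$. We also find the sharp transition at fixed threshold, a macroscopic basin of attraction, and a bound on the drift of the bump that does not depend on $K$ (Theorem~\ref{thm:typical}).
\item For permuted charts, \emph{all} charts are retrieved at once up to the same exponent, for a general class of manifolds and kernels (Theorem~\ref{thm:all}).
\item No readout of the same bumps exceeds this exponent (Theorem~\ref{thm:converse}).
\end{enumerate}
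As in \cite{BCST}, there is one place cell per chart, and capacity is measured against the number of grid cells. Thus an environment divided into $K$ bins requires about $\ln K/\cC(\beta)$ grid cells, in place of a number of order $K^{1/3}$.

Our tools come from information theory. We use random coding with a threshold decoder \cite{Shannon,Feinstein}, the strong converse \cite{Wolf}, and minimum Bhattacharyya distances, as in the study of typical random codes \cite{BF,Merhav}. The link with the network is that a bump is the output of a noisy channel whose input is the chart, and the Hebbian input of a place cell is, up to a constant, the log-likelihood of that output.

\section{The model: from Boolean place cells to the Shannon limit}

We define the network in Sec.~\ref{sec:def}. We then state the results for a typical chart (Sec.~\ref{sec:typ}), for all charts (Sec.~\ref{sec:all}), and for arbitrary readouts (Sec.~\ref{sec:conv}). Proofs are given in the appendices. Throughout, $\sigma(t)=1/(1+e^{-t})$, and $h$ is the binary entropy in nats. The number of charts is $K=\lfloor e^{cN}\rfloor$; the statements asserting retrieval also hold for any smaller $K$.

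\subsection{The two layers and their dynamics}\label{sec:def}

Let $\rho$ be the rotation-invariant law on the unit sphere of $\mathbb R^d$, with $d\ge2$. A chart is a list $\eta^\mu=(\eta_1^\mu,\dots,\eta_N^\mu)$ of field centres.

\begin{definition}[Ensembles]\label{def:ens}
The $K$ charts are independent and identically distributed. In the \emph{independent ensemble}, which is that of \cite{BCST}, the $\eta_i^\mu$ are i.i.d.\ with law $\rho$. In the \emph{permuted ensemble}, as in \cite{MR}, each chart is a uniform random permutation of a fixed list of $N$ points. These points lie in the support of $\rho$, and their empirical measure converges weakly to $\rho$.
\end{definition}

The grid cells are $s\in\{0,1\}^N$ and the place cells are $z\in\{0,1\}^K$. We write $|s|=\sum_is_i$. The order parameters are the activity $m=|s|/N$ and the population vectors $x_\mu=N^{-1}\sum_i\eta_i^\mu s_i$. The Hamiltonian is\footnote{The first term is exactly the coupling of \cite{BCST}, with place cells restricted to the values $0$ and $\sqrt{N/2}$ in their normalization. As in their main text, there is no extra inhibition ($\lambda=1$).}
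\begin{equation}\label{eq:H}
\mathcal H(s,z|\eta)=-\frac1N\sum_{\mu=1}^K\sum_{i,j=1}^N\eta_i^\mu\cdot\eta_j^\mu\,s_is_jz_\mu+N\sum_{\mu=1}^K\Theta_\mu z_\mu
=-N\sum_{\mu=1}^K z_\mu\big(\|x_\mu\|^2-\Theta_\mu\big).
\end{equation}
The dynamics is alternate Gibbs sampling at inverse temperature $\beta$. At step $t$, the place cells $z_\mu(t)$ are drawn independently given $s=s(t)$, with firing probabilities
\begin{equation}\label{eq:q}
q_\mu(s)=\sigma\big(\beta N(\|x_\mu(s)\|^2-\Theta_\mu)\big).
\end{equation}
Then one grid cell, chosen uniformly, is redrawn from its conditional Gibbs law, which gives $s(t+1)$. A sweep consists of $N$ steps. Both layers feel the same thermal noise, and there is no competition among place cells.

Let $e_\mu$ be the configuration in which only place cell $\mu$ fires. The \emph{isolated chain} of chart $\mu$ is the dynamics of $s$ with $z$ held at $e_\mu$. It is the dynamics of a Battaglia--Treves network with a single chart, and it preserves the law $\pi_\mu(s)=Z_\mu^{-1}e^{\beta N\|x_\mu(s)\|^2}$.

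Summing over $z$ gives a dense network of grid cells, with weight $\prod_\mu\big(1+e^{\beta N(\|x_\mu\|^2-\Theta_\mu)}\big)$. A chart below threshold contributes a factor exponentially close to one. Linear place cells give instead the energy $-N\sum_\mu\|x_\mu\|^4$, to which every chart contributes at polynomial order. This has the following effect.

\begin{proposition}[Linear place cells saturate the network]\label{prop:lin}
Take the independent ensemble, the energy $-N\sum_\mu\|x_\mu\|^4$, and any $K$ with $K/N^2\to\infty$. Let $s$ depend only on $\eta^1$, with $|s|\ge N/4$. With probability tending to one, switching on any one silent cell lowers the energy by at least $K/(4N^2)$.
\end{proposition}

So the bumps of the linear two-layer network are already unstable for $K\gg N^2$. The law $K\propto N^3$ of \cite{BCST} refers to the dense Hamiltonian without the terms with repeated indices. We use that larger law as our benchmark.

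\subsection{Retrieving one chart among exponentially many}\label{sec:typ}

For a unit vector $u$, set
\[
\Lambda(b)=\int\ln\cosh\frac{b\,u\cdot\eta}2\,d\rho,\qquad
G(b)=\Lambda'(b)=\int (u\cdot\eta)\,\sigma(b\,u\cdot\eta)\,d\rho,\qquad
I(r)=\sup_b\,[br-\Lambda(b)].
\]
These functions do not depend on $u$. The amplitude of a bump obeys the self-consistency equation
\begin{equation}\label{eq:self}
\bar r=G(2\beta\bar r).
\end{equation}
It has a positive solution, which is unique, exactly when $\beta>2d$ (Lemma~\ref{lem:sphere}). In the bump at position $u$, a cell with centre $\eta$ fires with probability $\sigma(2\beta\bar r\,u\cdot\eta)$. The quantity that governs the storage is
\begin{equation}\label{eq:C}
\cC(\beta)=I(\bar r)=\ln2-\int h\big(\sigma(2\beta\bar r\,u\cdot\eta)\big)\,d\rho
=\ln2-\frac{\pi^2(d-1)}{6\beta}+o(\beta^{-1})\quad(\beta\to\infty).
\end{equation}
This is the mutual information between the centre of a cell and its activity, a Boolean analogue of the spatial information of \cite{Skaggs}.

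We fix the thresholds by requiring the same spontaneous firing rate from all place cells. Let $R$ be the law under which the grid cells fire independently, with a common rate drawn uniformly from $[0,1]$. Explicitly, $R(s)=\big[(N+1)\binom N{|s|}\big]^{-1}$.

\begin{definition}[Calibrated thresholds]\label{def:thr}
Given $\gamma>0$, the threshold $\Theta_\mu$ is the unique solution of $\sum_sR(s)q_\mu(s)=e^{-\gamma N}$.
\end{definition}

Each threshold depends only on its own chart. We measure the inhomogeneity of chart $1$ by
\[
\kappa_N=\frac1N+\sup_{\|v\|\le2\beta}\Big\|\frac1N\sum_i\eta^1_i\,\sigma(v\cdot\eta^1_i)-\int\eta\,\sigma(v\cdot\eta)\,d\rho\Big\|.
\]

\begin{theorem}[A typical chart]\label{thm:typical}
Let $\beta>2d$ and $0<\gamma<\cC(\beta)$, and define $r_\gamma\in(0,\bar r)$ by $I(r_\gamma)=\gamma$. Take either ensemble, with calibrated thresholds. The cue $s(0)$ may depend on $\eta^1$, but not on the other charts. Write $x(t)=x_1(s(t))$ and $u(t)=x(t)/\|x(t)\|$.
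\begin{enumerate}
\item[(i)] Let $c<\gamma$, $r_0>r_\gamma$ and $\eps>0$. There are constants $\delta,\tau_0,C>0$, and a set of charts $\eta^1$ of probability tending to one, on which the following holds for each cue with $\|x(0)\|\ge r_0$. With probability at least $1-e^{-\delta N}$ over the other charts and the thermal noise,
\[
z(t)=e_1\ \text{ for }0\le t\le e^{\delta N},\qquad
\big|\|x(t)\|-\bar r\big|\le\eps\ \text{ for }\tau_0N\le t\le e^{\delta N}.
\]
\item[(ii)] In the same setting, for $1\le\tau\le N$ and $A>0$, with probability at least $1-e^{-\delta N}-A^{-2}$,
\begin{equation}\label{eq:drift}
\max_{t\le\tau N}\|u(t)-u(0)\|\le C\big(\tau\kappa_N+A\sqrt{\tau/N}\big).
\end{equation}
\item[(iii)] Let $c>\gamma$, and let the cue have activity $\frac12+o(1)$, as bumps do. Then the number of other place cells that fire at step $0$ is $e^{(c-\gamma)N+o(N)}$, with probability tending to one.
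\end{enumerate}
\end{theorem}

Part (i) says that the cue relaxes to a bump of the right chart, and that a single place cell fires throughout. While this lasts, the grid cells follow \emph{exactly} the isolated chain, so the other charts cost no resolution.

Part (ii) says that the attractor is continuous: the bump forms at the position of the cue, whatever that position is. In the independent ensemble, Hoeffding's inequality on a $1/N$-net of vectors $v$ gives $\kappa_N=O(\sqrt{\ln N/N})$ with probability tending to one. For equally spaced centres on the circle, $\kappa_N=O(1/N)$, so the position is kept for $o(N)$ sweeps.

\subsection{Extending the result from a typical chart to all charts}\label{sec:all}

Theorem~\ref{thm:typical} allows a vanishing fraction of the charts to fail. We now exclude any failure in the permuted ensemble, and at the same time leave the sphere.

Let $\rho$ be any compactly supported law on $\mathbb R^d$, for instance the uniform law on an embedded torus. Put $\xi=(\eta,1)$ and $X_\mu=(x_\mu,m)=N^{-1}\sum_i\xi_i^\mu s_i$. In \eqref{eq:H}, in \eqref{eq:q} and in $\pi_\mu$, replace $\|x_\mu\|^2$ by $F(X_\mu)$, where $F$ is any $C^1$ function on $\mathbb R^{d+1}$. This covers all continuous finite-rank kernels, with or without inhibition, and $p$-body inputs as well. The pressure of one chart is
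\begin{equation}\label{eq:A}
\mathcal A=\max_X\,[\beta F(X)+\cS(X)],\qquad \cS(X)=\inf_v\,[\Psi(v)-v\cdot X],\qquad\Psi(v)=\int\ln(1+e^{v\cdot\xi})\,d\rho .
\end{equation}
The set $\cM$ of maximizers is the attractor manifold. For $v\in\mathbb R^{d+1}$, let $P_v^\mu$ be the law under which the cells fire independently with probabilities $\sigma(v\cdot\xi_i^\mu)$. Its information per cell is
\[
\mathcal I(v)=h\Big(\int\sigma(v\cdot\xi)\,d\rho\Big)-\int h\big(\sigma(v\cdot\xi)\big)\,d\rho .
\]
The bump at $Y\in\cM$ is $P^\mu_{v_Y}$, where $v_Y=\beta\nabla F(Y)$. We make one assumption, which involves a single chart only.

\medskip\noindent\textbf{(H)} \emph{The input $F$ and the activity $m$ are constant on $\cM$, with values $\bar F$ and $\bar m$. For each $Y\in\cM$, the law of $v_Y\cdot\xi$ under $\rho$ has no atoms.}\medskip

Under (H), $\cS$ takes a constant value $\bar S$ on $\cM$, and we set $\cC=h(\bar m)-\bar S$. Lemma~\ref{lem:one} shows that $\cC=\mathcal I(v_Y)$ for every $Y\in\cM$. It also shows that the model of Sec.~\ref{sec:def} satisfies (H) for all $\beta>2d$, with $\cC$ given by \eqref{eq:C}. For other models, the first half of (H) holds when all maximizers are related by symmetries. On a torus with trigonometric features, the second half holds when the bumps are not flat.

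\begin{theorem}[All charts]\label{thm:all}
Assume (H), take the permuted ensemble, and let $0<c<\cC$. There is a common threshold $\Theta_\mu=\Theta$ such that, for every $\eps>0$, there is $\delta>0$ with the following property. For large $N$, with probability at least $1-2e^{-N}$ over the charts, the statement below holds for \emph{every} $\mu\le K$ and \emph{every} $Y\in\cM$.

Draw a state from $P^\mu_{v_Y}$, let an adversary who knows the charts flip up to $\delta N$ cells, and start the network from the result. Then, with probability at least $1-e^{-\delta N}$,
\[
z(t)=e_\mu\quad\text{and}\quad\dist\big(X_\mu(s(t)),\cM\big)\le\eps\qquad\text{for all }t\le e^{\delta N}.
\]
\end{theorem}

By \eqref{eq:C}, on the sphere this reaches every $c<\ln2$ at a small enough positive temperature. Without noise the situation is different.

\begin{proposition}[Noiseless bumps coincide]\label{prop:birth}
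On the sphere, in either ensemble, fix $u$ and let $s_i^\mu=\mathbf 1\{u\cdot\eta_i^\mu>0\}$. If $c>\frac12\ln2$, then with probability tending to one $s^\mu=s^\nu$ for some $\mu\ne\nu$.
\end{proposition}

\begin{proof}
The $s^\mu$ are independent and uniform on a set of at most $2^N$ states. They are all distinct with probability at most $\exp(-K(K-1)/2^{N+1})$.
\end{proof}

The same argument shows that the exponent $\frac12\ln2$ of \cite{Dem} cannot be improved for the retrieval of all random binary patterns. Thermal noise lets continuous attractors pass this barrier. Two charts may share a noiseless bump, but they place different cells near its edge, and those are the cells that fluctuate.

\subsection{The limit for an arbitrary readout}\label{sec:conv}

A \emph{readout} is a family $D(\mu|s)\ge0$ with $\sum_\mu D(\mu|s)\le1$, which may depend on all the charts. Any network defines one: $D(\mu|s)$ is the probability that it reports chart $\mu$ when cued with $s$.

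\begin{theorem}[Converse]\label{thm:converse}
Take either ensemble, with any compactly supported $\rho$. Let $V\subset\mathbb R^{d+1}$ be compact, with $\max_V\mathcal I<c$. For any readout and any $v_1,\dots,v_K\in V$,
\[
\E\,\frac1K\sum_{\mu}\sum_sP^\mu_{v_\mu}(s)\,D(\mu|s)\longrightarrow0 .
\]
\end{theorem}

\begin{corollary}[Exact capacity]\label{cor}
On the sphere, let $\beta>2d$ and $0<r\le\bar r$. Draw the cues from $P^\mu_v$ with $v=(G^{-1}(r)u,0)$, so that their amplitude is $r$. If $c<I(r)$, the network \eqref{eq:H} with suitable thresholds retrieves a fraction $1-o(1)$ of the charts. If $c>I(r)$, every readout succeeds on a fraction $o(1)$. In particular, taking $r=\bar r$, the storage exponent is exactly $\cC(\beta)$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:sphere} and \ref{lem:one}(a), $\mathcal I(v)=I(r)$ and the amplitude of the cue tends to $r$ in probability. If $c<I(r)$, apply Theorem~\ref{thm:typical}(i) with $c<\gamma<I(r)$ and $r_\gamma<r_0<r$; the charts are exchangeable. If $c>I(r)$, apply Theorem~\ref{thm:converse}.
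\end{proof}

The phase diagram in the plane $(\beta,c)$ is therefore explicit. There are no bumps for $\beta\le2d$. For $\beta>2d$, the line $c=\cC(\beta)$ separates retrieval from a region where the bumps no longer identify their chart.

\section{Conclusions}

A firing threshold in the place cells raises the storage of the network of \cite{BCST} from a power of $N$ to an exponential. The exponent is the information that one grid cell carries about its field centre, and no readout of the same bumps does better. The Hebbian couplings need no optimization to reach it. The selective firing of a single place cell, on which the navigation scheme of \cite{BCST} rests, is proved here for exponentially long times.

The results have limits. They concern the dynamical stability of retrieval states, and we do not claim that these states dominate the Gibbs measure. They do not decide whether replica symmetry is broken with linear place cells. The statement for all charts is proved only in the permuted ensemble, and we have verified (H) only on the sphere. The number of place cells remains equal to the number of charts. Two natural next steps are to find the exact exponent of the lifetime, and to ask whether structured charts allow a distributed place code, in the spirit of \cite{KKL}, at the same rate.

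\appendix
\section*{Appendix Zero: Statistics of a single chart}

Call a sequence of charts \emph{equidistributed} if its empirical measures converge weakly to $\rho$. The convergence of averages is then uniform over any uniformly bounded, uniformly Lipschitz family of functions. Permuted charts are equidistributed. An independent chart can be realized as the first $N$ terms of an infinite i.i.d.\ sequence, and is then almost surely equidistributed. Hence a property that holds for large $N$ along every equidistributed sequence has probability tending to one in both ensembles. We drop the index $\mu$ when only one chart is involved.

\begin{lemma}\label{lem:sphere}
On the sphere, $G$ increases from $0$ to $r_\infty=\frac12\int|u\cdot\eta|\,d\rho$ on $[0,\infty)$, and $I$ is continuous and strictly increasing on $[0,r_\infty)$. Equation \eqref{eq:self} has a positive solution if and only if $\beta>2d$. In that case $G(2\beta r)-r$ is positive on $(0,\bar r)$ and negative beyond $\bar r$, and $\beta r^2-I(r)$ is strictly increasing on $[0,\bar r]$. Moreover $\mathcal I((bu,0))=I(G(b))$, and \eqref{eq:C} holds.
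\end{lemma}

\begin{proof}
By symmetry, $G(b)=\frac12\int(u\cdot\eta)\tanh(b\,u\cdot\eta/2)\,d\rho$. This function is bounded, strictly increasing and strictly concave for $b>0$, with $G'(0)=1/(4d)$. The claims on \eqref{eq:self} follow. Since $I'=G^{-1}$, the derivative of $\beta r^2-I(r)$ has the sign of $G(2\beta r)-r$.

Next, $\Psi((bu,0))=\ln2+\Lambda(b)$ and $h(\sigma(t))=\ln(1+e^t)-t\sigma(t)$. Therefore
\[
\int h(\sigma(b\,u\cdot\eta))\,d\rho=\ln2+\Lambda(b)-bG(b)=\ln2-I(G(b)),
\]
while the mean activity is $\frac12$.

The density of $u\cdot\eta$ is $f_0(1-t^2)^{(d-3)/2}$ for a constant $f_0$, so $r_\infty=f_0/(d-1)$. The amplitude $\bar r$ increases with $\beta$. Hence $b=2\beta\bar r\to\infty$ and $\bar r\to r_\infty$ as $\beta\to\infty$. Since $\int_{\mathbb R}h(\sigma(t))\,dt=\pi^2/3$, we get $\ln2-\cC\sim\pi^2f_0/(3b)\sim\pi^2(d-1)/(6\beta)$.
\end{proof}

Let $\Psi_N(v)=N^{-1}\sum_i\ln(1+e^{v\cdot\xi_i})$, so that
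\begin{equation}\label{eq:Pv}
P_v(s)=\exp\big(N[v\cdot X(s)-\Psi_N(v)]\big).
\end{equation}
Put $B=\max\|\xi\|$ over the support of $\rho$, and $L=1+\beta\max_{\|X\|\le B}\|\nabla F(X)\|$.

\begin{lemma}\label{lem:one}
Along equidistributed charts the following hold.
\begin{enumerate}
\item[(a)] $\Psi_N\to\Psi$ and $\nabla\Psi_N\to\nabla\Psi$, uniformly on compact sets. For each $\eps>0$, the probability $P_v(\|X-\nabla\Psi(v)\|>\eps)$ is exponentially small in $N$, uniformly for $v$ in a compact set.
\item[(b)] $N^{-1}\ln Z\to\mathcal A$. The set $\cM$ is compact, and $\pi(\dist(X,\cM)>\eps)$ is exponentially small for each $\eps>0$.
\item[(c)] Each $Y\in\cM$ satisfies $Y=\nabla\Psi(v_Y)$ and $\cS(Y)=\Psi(v_Y)-v_Y\cdot Y=\int h(\sigma(v_Y\cdot\xi))\,d\rho$.
\item[(d)] Under (H), uniformly in $Y\in\cM$ and $s$, both $N^{-1}\ln\pi(s)$ and $N^{-1}\ln P_{v_Y}(s)$ differ from $-\bar S$ by at most $L\|X(s)-Y\|+o(1)$.
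\item[(e)] On the sphere, with $F=\|x\|^2$ and $\beta>2d$, we have $\cM=\{(\bar ru,\frac12):\|u\|=1\}$, and (H) holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The integrands are uniformly Lipschitz. Under $P_v$, the vector $X$ is an average of independent bounded vectors, with mean $\nabla\Psi_N(v)$. Apply Hoeffding's inequality.

(b) For uniform $s$, the scaled cumulant generating function of $X$ converges to $\Psi-\ln2$, which is finite and differentiable everywhere. By the G\"artner--Ellis theorem \cite[Thm.~2.3.6]{DZ}, $X$ obeys a large deviation principle with good rate function $\ln2-\cS$. Since $F$ is continuous and $\|X\|\le B$, Varadhan's lemma \cite[Sec.~4.3]{DZ} gives the limit of the pressure. It also bounds the exponential contribution of a closed set by the maximum of $\beta F+\cS$ on that set. This maximum is less than $\mathcal A$ if the set does not meet $\cM$.

(c) Take $X$ with $\cS(X)$ finite, and let $Y_t=Y+t(X-Y)$ for $0<t<1$. Concavity of $\cS$ and maximality of $Y$ give
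\[
t\,[\cS(X)-\cS(Y)]\le\cS(Y_t)-\cS(Y)\le-\beta\,[F(Y_t)-F(Y)].
\]
Dividing by $t$ and letting $t\to0$ shows that $Y$ maximizes $\cS(X)+v_Y\cdot X$. By Legendre duality, the maximum is $\Psi(v_Y)$ and is attained only at $\nabla\Psi(v_Y)$.

(d) We have $N^{-1}\ln\pi(s)=\beta[F(X(s))-F(Y)]-\bar S+o(1)$ by (b). We have $N^{-1}\ln P_{v_Y}(s)=v_Y\cdot(X(s)-Y)-\bar S+o(1)$ by \eqref{eq:Pv} and (c).

(e) Here $v_Y=(2\beta x,0)$. So (c) gives $m=\frac12$ and $\|x\|\in\{0,\bar r\}$, and the value at $Y$ is $\ln2+\beta\|x\|^2-I(\|x\|)$. By Lemma~\ref{lem:sphere}, this is larger at $\bar r$. All directions are equivalent by rotation invariance. Finally, $u\cdot\eta$ has no atoms because $d\ge2$.
\end{proof}

Both retrieval theorems use the following coupling.

\begin{lemma}\label{lem:couple}
Let $\tilde s(t)$ be the isolated chain of chart $\mu$, started from $s(0)$. Draw $\tilde z(t)$ from $\tilde s(t)$ with the probabilities $q_\nu$, without feeding it back. The network can be constructed so that $(s(t),z(t))=(\tilde s(t),\tilde z(t))$ up to and including the first time at which $\tilde z(t)\ne e_\mu$.
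\end{lemma}

\begin{proof}
Use the same random variables for both processes. If $s(t)=\tilde s(t)$, then $z(t)=\tilde z(t)$. If this common value is $e_\mu$, the two grid updates coincide.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Let $n=|s|$, and let $S_n$ be a sum of $n$ independent uniform unit vectors. Then $\E\|S_n\|^4=n^2+2n(n-1)/d$ and $\E\|S_n\|^6=O(n^3)$.

Fix a silent cell. Each chart $\nu\ge2$ contributes to the decrease in energy an independent copy of $N^{-3}(\|S_{n+1}\|^4-\|S_n\|^4)$. Its mean is $N^{-3}(2n+1+4n/d)\ge1/(2N^2)$. Its absolute value is at most $4N^{-3}(\|S_n\|+1)^3$, so its variance is $O(N^{-3})$. Chart $1$ contributes at least $-4$.

By Chebyshev's inequality, the sum over $\nu\ge2$ deviates from its mean by more than $K/(8N^2)$ with probability $O(N/K)$. A union bound over the cells costs $O(N^2/K)\to0$.
\end{proof}

\section*{Appendix One: Crosstalk and relaxation for a typical chart}

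In this appendix we work on the sphere, with $F=\|x\|^2$, $\beta>2d$ and $0<\gamma<\cC(\beta)$. We first locate the calibrated threshold.

\begin{lemma}\label{lem:thr}
Along equidistributed charts, for $0<r<r_\infty$, the following hold.
\begin{enumerate}
\item[(a)] If $n/N\to\frac12$ and $\eps>0$, at least $2^Ne^{-NI(r)-o(N)}$ states have $|s|=n$ and $\|x\|\ge r-\eps$.
\item[(b)] $R(\|x\|\ge r)=e^{-NI(r)+o(N)}$.
\item[(c)] The calibrated threshold tends to $r_\gamma^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=G^{-1}(r)$.

(a) Take $v=(bu,0)$. By Lemma~\ref{lem:one}(a), there is $\eps_N\to0$ such that $P_v$ gives mass at least $\frac12$ to the states with $\|X-(ru,\frac12)\|\le\eps_N$. By \eqref{eq:Pv}, each of these has probability $2^{-N}e^{NI(r)+o(N)}$. Hence there are at least $2^Ne^{-NI(r)-o(N)}$ of them. Bring each to $|s|=n$ by flipping $o(N)$ cells. This changes $x$ by $o(1)$, and the map is at most $e^{o(N)}$-to-one.

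(b) For the lower bound, use $R(s)\ge2^{-N}/(N+1)$, part (a) at $r+\eps$, and the continuity of $I$.

For the upper bound, let the cells fire independently at rate $a\in[0,1]$. For real $t$,
\[
(1-a+ae^t)(1-a+ae^{-t})=1+2a(1-a)(\cosh t-1)\le\cosh^2(t/2).
\]
Since $\rho$ is symmetric, equidistribution gives $N^{-1}\sum_i\ln(1-a+ae^{b\,u\cdot\eta_i})\le\Lambda(b)+o(1)$, uniformly in $a$ and $u$. Chernoff's bound then shows that $u\cdot x\ge r-\eps$ has probability at most $e^{-N(I(r)-b\eps-o(1))}$. Take a union over a finite $\eps$-net of directions, integrate over $a$, and let $\eps\to0$.

(c) For $0<t<\bar r$, let $Q_N(t)=\sum_sR(s)\,\sigma(\beta N(\|x\|^2-t^2))$. By (b), the states with $\|x\|\ge t$ contribute $e^{-NI(t)+o(N)}$. Split $[0,t)$ into intervals $[r,r')$ of length at most $\eps$. Since $\sigma(y)\le e^y$, each interval contributes at most
\[
\exp\big(N[\beta r'^2-\beta t^2-I(r)+o(1)]\big)\le\exp\big(N[-I(t)+2\beta\eps+o(1)]\big).
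\]
Here we used that $\beta r^2-I(r)$ increases on $[0,\bar r]$. Thus $Q_N(t)=e^{-NI(t)+o(N)}$. The firing rate decreases with the threshold, so comparison at $t=r_\gamma\pm\eps$ proves the claim.
\end{proof}

The next estimate holds for every state of the grid layer. It is therefore valid along any trajectory that is independent of chart $\nu$.

\begin{lemma}[Crosstalk]\label{lem:cross}
For a fixed state $s$, the average $\E q_\nu(s)$ over chart $\nu$ depends only on $n=|s|$; call it $\bar q(n)$. For every $n$ we have $\bar q(n)\le(N+1)e^{-\gamma N}$. If $n/N\to\frac12$, then $\bar q(n)=e^{-\gamma N+o(N)}$.
\end{lemma}

\begin{proof}
Permuting the cells changes neither the law of $\eta^\nu$, nor $R$, nor the calibrated threshold. This gives the first claim. Averaging Definition~\ref{def:thr} over the chart gives $\sum_{n=0}^N\bar q(n)=(N+1)e^{-\gamma N}$, and the upper bound follows.

For the lower bound, write $\bar q(n)=\E\binom Nn^{-1}\sum_{|s|=n}q_\nu(s)$, and fix a small $\eps>0$. By Lemma~\ref{lem:thr}, two facts hold with probability tending to one. First, $\Theta_\nu\le(r_\gamma+\eps)^2$. Second, at least $2^Ne^{-N(I(r_\gamma+2\eps)+\eps)}$ states with $|s|=n$ have $\|x_\nu\|\ge r_\gamma+\eps$. On those states $q_\nu\ge\frac12$. Hence $\bar q(n)\ge\frac14e^{-N(I(r_\gamma+2\eps)+\eps)}$ for large $N$. Let $\eps\to0$.
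\end{proof}

The isolated chain is treated by the standard fluid-limit method \cite{DN}.

\begin{lemma}[Relaxation]\label{lem:relax}
Let $0<r_1<r_0<\bar r$ and $0<\eps<\bar r-r_0$. There are $\delta_1,\tau_0,C>0$ such that the following holds along equidistributed charts, for large $N$ and any initial state with $\|x(0)\|\ge r_0$. With probability at least $1-e^{-\delta_1N}$, the isolated chain satisfies
\[
\|x(t)\|\ge r_1\ \text{ for }t\le e^{\delta_1N},\qquad\big|\|x(t)\|-\bar r\big|\le\eps\ \text{ for }\tau_0N\le t\le e^{\delta_1N}.
\]
Moreover, the chain stopped when $\|x\|$ first falls below $r_1$ satisfies \eqref{eq:drift} with probability at least $1-A^{-2}$.
\end{lemma}

\begin{proof}
The selected cell $i$ is set to one with probability $\sigma(2\beta\,\eta_i\cdot x+\beta(1-2s_i)/N)$. So $x$ moves by at most $1/N$ per step, and
\begin{equation}\label{eq:mean}
\E[x(t+1)-x(t)\mid s(t)]=\frac{U(x(t))+O(\kappa_N)}N,\qquad U(x)=\int\eta\,\sigma(2\beta\,\eta\cdot x)\,d\rho-x .
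\end{equation}
Here $\kappa_N\to0$. The field $U$ is Lipschitz and radial. Its flow keeps the direction fixed, and the radius obeys $\dot r=G(2\beta r)-r$. By Lemma~\ref{lem:sphere}, the radius moves monotonically towards $\bar r$. Choose an integer $\tau_0$ such that every radius in $[r_0,1]$ is within $\eps/4$ of $\bar r$ at time $\tau_0$. Put $\eps'=\min\{\eps/4,r_0-r_1\}$.

Consider a block of $\tau_0N$ steps, from any initial state. The martingale part of $x$ has increments of norm at most $2/N$. By the Azuma--Hoeffding inequality, it stays below any prescribed constant during the block, except with exponentially small probability. By \eqref{eq:mean} and Gr\"onwall's inequality, $x(t)$ then stays within $\eps'$ of the flow at time $t/N$, except with probability $e^{-aN}$. The constant $a>0$ does not depend on the initial state.

If the first block succeeds, then $\|x\|\ge r_1$ throughout it, and it ends within $\eps/2$ of $\bar r$. A successful block that starts within $\eps/2$ of $\bar r$ stays within $3\eps/4$ of $\bar r$, and again ends within $\eps/2$. A union bound over the blocks gives the first claim, with $\delta_1=a/3$.

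For the direction, let $f(x)=x/\|x\|$. Its first two derivatives are bounded on $\{\|x\|\ge r_1/2\}$, and $Df(x)U(x)=0$. Apply Taylor's formula and \eqref{eq:mean} before the stopping time. The increments of $f(x(t))$ have norm at most $C/N$, and their conditional means have norm at most $C\kappa_N/N$. Over $\tau N$ steps, the means add up to at most $C\tau\kappa_N$, and the martingale part has second moment at most $C^2\tau/N$. Doob's maximal inequality gives \eqref{eq:drift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
For (i) and (ii), we may decrease $r_0$ and $\eps$ so that $r_\gamma<r_0<\bar r-\eps$. Pick $r_\gamma<r_2<r_1<r_0$. With probability tending to one, chart $1$ satisfies the conclusion of Lemma~\ref{lem:relax}, and also $\Theta_1\le r_2^2$ by Lemma~\ref{lem:thr}(c). Fix such a chart and use the coupling of Lemma~\ref{lem:couple}.

At any step with $\|x_1(\tilde s(t))\|\ge r_1$, place cell $1$ is silent with probability at most $e^{-\beta N(r_1^2-r_2^2)}$. The isolated chain is independent of the other charts. By Lemma~\ref{lem:cross}, at any step some other place cell fires with probability at most $(N+1)e^{-(\gamma-c)N}$. For $\delta\le\delta_1$, the probability of any failure up to time $e^{\delta N}$ is therefore at most
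\[
e^{-\delta_1N}+(e^{\delta N}+1)\Big[e^{-\beta N(r_1^2-r_2^2)}+(N+1)e^{-(\gamma-c)N}\Big].
\]
This is below $e^{-\delta N}$ if $\delta$ is small and $N$ is large. When there is no failure, the network coincides with the isolated chain, and Lemma~\ref{lem:relax} gives (i) and (ii).

For (iii), condition on the cue. The variables $z_\nu(0)$, $\nu\ge2$, are independent, because each involves only its own chart and its own noise. Their sum is binomial, with mean $(K-1)\bar q(|s(0)|)=e^{(c-\gamma)N+o(N)}$ by Lemma~\ref{lem:cross}. Chebyshev's inequality concludes the proof.
\end{proof}

\section*{Appendix Two: Simultaneous retrieval and the converse}

We return to general $\rho$ and $F$. In the permuted ensemble, $Z_\mu=Z$ is deterministic and independent of $\mu$, and the estimates of Lemma~\ref{lem:one} are the same for all charts. Write
\[
\cG_\mu(\eps)=\{s:\dist(X_\mu(s),\cM)\le\eps\}.
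\]
The key fact is that, at positive temperature, no two among $2^N$ charts have similar Gibbs measures. This is where the absence of atoms is used.

\begin{lemma}[Separation]\label{lem:sep}
Assume (H), and take the permuted ensemble with $K\le2^N$. There is $a_0>0$, depending only on $\rho$, $F$ and $\beta$, such that for large $N$, with probability at least $1-e^{-N}$,
\[
\sum_s\sqrt{\pi_\mu(s)\pi_\nu(s)}\le e^{-a_0N}\qquad\text{for all }\mu\ne\nu .
\]
\end{lemma}

\begin{proof}
Let
\[
\omega(w)=\sup_{Y\in\cM,\ t\in[0,1]}\rho\big(|\sigma(v_Y\cdot\xi)-t|\le w\big).
\]
Then $\omega(w)\to0$ as $w\to0$. Otherwise compactness would give a limit point $(Y,t)$ for which $t$ is an atom of $\sigma(v_Y\cdot\xi)$, contradicting (H). Fix $w$ with $\omega(2w)<e^{-9}$. Bound the indicator of $[t-w,t+w]$ by a $1/w$-Lipschitz function supported in $[t-2w,t+2w]$. Equidistribution then shows that, for large $N$ and all $Y$ and $t$, at most $e^{-9}N$ points of the fixed list satisfy $|\sigma(v_Y\cdot\xi)-t|\le w$.

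Put $\eps_0=w^2/(32L)$, and let $\mathcal N\subset\cM$ be a finite $\eps_0$-net of $\cM$. Fix $\mu\ne\nu$ and $Y,Y'\in\mathcal N$. Set $p_i=\sigma(v_Y\cdot\xi_i^\mu)$ and $p_i'=\sigma(v_{Y'}\cdot\xi_i^\nu)$. Call cell $i$ \emph{matched} if $|p_i-p_i'|\le w$.

Condition on $\eta^\mu$, choose $\lceil N/2\rceil$ cells, and reveal their centres in chart $\nu$ one at a time. At each draw at least $N/2$ points remain, and at most $e^{-9}N$ of them produce a match. Summing over the choice of the cells, the probability that at least $N/2$ cells are matched is at most
\[
2^N(2e^{-9})^{N/2}\le e^{-3N}.
\]
There are at most $4^N|\mathcal N|^2$ choices of $(\mu,\nu,Y,Y')$. So, with probability at least $1-e^{-N}$, every choice has at least $N/2$ unmatched cells. We work on this event.

For $p,p'\in[0,1]$ we have $\sqrt{pp'}+\sqrt{(1-p)(1-p')}\le\sqrt{1-(p-p')^2}\le e^{-(p-p')^2/2}$. Multiplying over the cells gives
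\[
\sum_s\sqrt{P^\mu_{v_Y}(s)P^\nu_{v_{Y'}}(s)}\le e^{-Nw^2/4}.
\]
If $s\in\cG_\mu(\eps_0)$, then $X_\mu(s)$ is within $2\eps_0$ of some $Y\in\mathcal N$. Lemma~\ref{lem:one}(d) gives $\pi_\mu(s)\le e^{N(w^2/8+o(1))}P^\mu_{v_Y}(s)$, and the same holds for $\nu$. Hence the states in $\cG_\mu(\eps_0)\cap\cG_\nu(\eps_0)$ contribute at most $|\mathcal N|^2e^{-N(w^2/8-o(1))}$ to the sum in the statement.

By Cauchy--Schwarz, the other states contribute at most $\pi_\mu(\cG_\mu(\eps_0)^c)^{1/2}+\pi_\nu(\cG_\nu(\eps_0)^c)^{1/2}$. This is exponentially small by Lemma~\ref{lem:one}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Note that $K\le2^N$, because $\cC\le\ln2$. Put $\Delta=\cC-c$, and choose
\[
\Theta=\bar F-g,\qquad\beta g=\min\{a_0/2,\ \Delta/4\}.
\]
Decrease $\eps$ so that $|F(X_\mu)-\bar F|\le g/2$ and $h(m)\ge h(\bar m)-\Delta/4$ on $\cG_\mu=\cG_\mu(\eps)$. Since $Z=e^{N(\beta\bar F+\bar S+o(1))}$ and $\sigma(y)\le e^y$,
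\begin{equation}\label{eq:two}
q_\nu(s)\le\pi_\nu(s)\,e^{N(\bar S+\beta g+o(1))}\ \text{ for all }s,\qquad
\pi_\mu(s)\le e^{N(-\bar S+\beta g/2+o(1))}\ \text{ for }s\in\cG_\mu .
\end{equation}
The crosstalk of chart $\nu$ on chart $\mu$ is measured by $W_{\mu\nu}=\sum_{s\in\cG_\mu}\pi_\mu(s)q_\nu(s)$.

\emph{Step 1: its mean.} By exchangeability, $\E\pi_\nu(s)$ depends only on $|s|$. Hence $\E\pi_\nu(s)\le\binom N{|s|}^{-1}\le(N+1)e^{-Nh(m)}$. With \eqref{eq:two}, this gives
\begin{equation}\label{eq:Wmean}
\E[W_{\mu\nu}\mid\eta^\mu]\le e^{N(-\cC+\beta g+\Delta/4+o(1))}\le e^{-N(c+\Delta/2-o(1))}.
\end{equation}

\emph{Step 2: its maximum.} Use $q_\nu\le\sqrt{q_\nu}$ and both bounds in \eqref{eq:two}. On the event of Lemma~\ref{lem:sep}, for large $N$ and all $\mu\ne\nu$,
\begin{equation}\label{eq:Wmax}
W_{\mu\nu}\le e^{N(3\beta g/4+o(1))}\sum_s\sqrt{\pi_\mu(s)\pi_\nu(s)}\le e^{-a_0N/2}.
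\end{equation}

\emph{Step 3: the total crosstalk on every chart.} Let $a_1=\min\{a_0/2,\Delta/3\}$ and $\hat W_{\mu\nu}=\min\{1,e^{a_1N}W_{\mu\nu}\}$. Given $\eta^\mu$, the variables $\hat W_{\mu\nu}$, $\nu\ne\mu$, are independent and lie in $[0,1]$. By \eqref{eq:Wmean}, their means sum to at most one for large $N$. Since $e^y\le1+2y$ on $[0,1]$, we get $\E\exp\sum_{\nu\neq\mu}\hat W_{\mu\nu}\le e^2$. So their sum exceeds $2N$ with probability at most $e^{2-2N}$.

Take a union over the at most $2^N$ values of $\mu$. By \eqref{eq:Wmax}, the truncation has no effect on the event of Lemma~\ref{lem:sep}. Hence, with probability at least $1-2e^{-N}$,
\[
\sum_{\nu\ne\mu}W_{\mu\nu}\le2Ne^{-a_1N}\qquad\text{for every }\mu .
\]
From now on we fix charts with this property.

\emph{Step 4: the dynamics.} Call $(s,z)$ a \emph{fault} if $s\notin\cG_\mu$ or $z\ne e_\mu$. If $s$ has law $\pi_\mu$ and $z$ is drawn from $s$, a fault has probability at most
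\[
\pi_\mu(\cG_\mu^c)+e^{-\beta gN/2}+2Ne^{-a_1N}\le e^{-4\delta_0N},
\]
for some $\delta_0>0$ independent of $\mu$.

Suppose that the initial measure is bounded by $e^{2\delta_0N}\pi_\mu$. The isolated chain preserves $\pi_\mu$, so the same bound holds at all times. By a union bound and Lemma~\ref{lem:couple}, the network meets a fault by time $e^{\delta_0N}$ with probability at most $2e^{-\delta_0N}$.

\emph{Step 5: the initial state.} Choose $\eps_1\in(0,\frac12)$ with $h(\eps_1)+L(2+B)\eps_1\le\delta_0$. Draw $s$ from $P^\mu_{v_Y}$. By Lemma~\ref{lem:one}(a,c), we have $\|X_\mu(s)-Y\|\le\eps_1$, except on an event whose probability is exponentially small, uniformly in $\mu$ and $Y$. Discard that event.

Let $s'$ be obtained from $s$ by at most $\eps_1N$ flips. Then $\|X_\mu(s')-Y\|\le(1+B)\eps_1$, and each $s'$ can arise from at most $e^{Nh(\eps_1)}$ states $s$. By Lemma~\ref{lem:one}(d), whatever the adversary does, the probability of a given $s'$ is at most
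\[
e^{N(h(\eps_1)-\bar S+L\eps_1+o(1))}\le e^{N(h(\eps_1)+L(2+B)\eps_1+o(1))}\,\pi_\mu(s')\le e^{2\delta_0N}\pi_\mu(s').
\]
So Step 4 applies. The theorem follows for any sufficiently small $\delta<\min\{\delta_0,\eps_1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Choose $c'$ with $\max_V\mathcal I<c'<c$, and let $T^\mu_v=\{s:P^\mu_v(s)\le e^{c'N}R(s)\}$. Since $R(s)\ge e^{-Nh(m)}/(N+1)$, equation \eqref{eq:Pv} gives
\[
\frac1N\ln\frac{P_v(s)}{R(s)}\le v\cdot X(s)-\Psi_N(v)+h(m)+o(1).
\]
Along equidistributed charts, the right side tends to $\mathcal I(v)$ in $P_v$-probability, uniformly on $V$, by Lemma~\ref{lem:one}(a). By bounded convergence, $\E\sup_{v\in V}P^\mu_v((T^\mu_v)^c)\to0$. This expectation does not depend on $\mu$. Finally,
\[
\frac1K\sum_\mu\sum_sP^\mu_{v_\mu}(s)D(\mu|s)
\le\frac1K\sum_\mu\sup_{v\in V}P^\mu_v\big((T^\mu_v)^c\big)+\frac{e^{c'N}}K\sum_sR(s)\sum_\mu D(\mu|s),
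\]
and the last term is at most $e^{c'N}/K\to0$.
\end{proof}

\end{document}
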